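\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\rn}{{\mathbf R}^n}
\newcommand{\zn}{{\mathbf Z}^n}
\newcommand{\tn}{{\mathbf T}^n}
\newcommand{\tv}{{\mathbf T}^V}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\wh}{\widehat}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Carleson's theorem and polytopes]
{Carleson's theorem for nested copies of a convex body characterizes polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 42B05. Secondary 42B08, 42A20}
\keywords{Multiple Fourier series, almost everywhere convergence, convex bodies}

\begin{abstract}
Let $K$ be a convex body in $\rn$, $n\ge 2$. We show that Carleson's theorem
holds along every increasing sequence of translated dilates of $K$ if and only
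if $K$ is a polytope. For any other body there is an asymptotically concentric
sequence along which the Fourier series of a continuous function diverges at
every point. For balls, and for concentric coaxial ellipsoids, almost everywhere
divergence occurs already within distance $R^{1-o(1)}$ of the spheres $|\xi|=R$,
and the partial sums can exceed any prescribed rate that is $o((\log R)^{1/4})$.
The problem for concentric balls is not settled here.
\end{abstract}

\maketitle

\section{Carleson's theorem in higher dimensions}\label{s1}

By the theorems of Carleson \cite{carleson} and Hunt \cite{hunt}, the maximal
partial sum operator of Fourier series is bounded on $L^2$ of the circle. In
several variables one has to choose the sets over which to sum. Write
$e(t)=e^{2\pi it}$ and, for a bounded set $K\subset\rn$ and a function $f$ on
$\tn=\rn/\zn$, put
$$
S_K(f)(x)=\sum_{\xi\in K\cap\zn}\wh f(\xi)\,e(\xi\cdot x).
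$$
C. Fefferman \cite{fef-conv} and Sj\"olin \cite{sjolin} proved almost everywhere
convergence over the dilates of a polygon and of a cube, and Tevzadze \cite{tev}
treated increasing sequences of rectangles for $f$ in $L^2$. For rectangles that
are not nested, the sums of a continuous function may diverge everywhere
\cite{fef-div}. Multipliers with a point singularity are covered by Sj\"olin's
theorem on maximally modulated singular integrals \cite{sjolin}; Grafakos, Tao and
Terwilleger \cite{GTT} obtained $L^p$ bounds for their discrete model by the
method of Lacey and Thiele \cite{LT}.

Much less is known when the boundary of $K$ is curved. Lusin's problem for balls
centered at the origin is open, although Zhang \cite{zhang} has recently disproved
its analogue for general Riemannian metrics. The work closest to ours is that of
Karagulyan \cite{kar}. In the plane he constructed continuous functions whose
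Fourier series diverge almost everywhere along an increasing sequence of rhombi,
and along an increasing sequence of asymptotically concentric discs.

In this note we determine all the convex bodies, in every dimension, whose nested
translated dilates always give convergence. Beyond Karagulyan's theorem on discs,
we obtain divergence at every point, divergence for concentric ellipsoids, and
quantitative bounds. This falls short of Lusin's problem: our construction needs
many sets of the sequence to come together near one boundary point, and
concentric balls do not.

Three ideas are borrowed. Reordering a binary tree of martingale differences to
make the partial sums large comes from the work of Olevskii and of Nikishin and
Ul'yanov on rearranged Haar series, see \cite{olevskii}. Its use for multipliers
in several variables is due to Karagulyan \cite{kar-dir}, \cite{kar}. The
exceptional set is removed by the method of Kahane and Katznelson \cite{KK}.

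\section{Reduction to two lemmas}\label{s2}

A {\em convex body} is a compact convex set with nonempty interior. A {\em copy}
of $K$ is a set $c+rK$ with $c\in\rn$ and $r>0$. An {\em exhaustion} is an
increasing sequence of compact sets whose union is $\rn$. We write $B(R)$ for the
closed ball of radius $R$ about the origin.

Our main result is the following.

\begin{theorem}\label{main}
Let $K$ be a convex body in $\rn$, $n\ge2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is a polytope.
\item[(b)] There is a constant $C_K$ such that for every increasing sequence
$(K_k)$ of copies of $K$ and every $f\in L^2(\tn)$,
$$
\big\|\sup_k|S_{K_k}(f)|\big\|_{L^2(\tn)}\le C_K\|f\|_{L^2(\tn)}.
$$
\item[(c)] For every exhaustion $(K_k)$ by copies of $K$ and every continuous $f$,
the sequence $S_{K_k}(f)(x)$ is bounded for at least one $x$.
\end{enumerate}
If $K$ is not a polytope, then {\rm (c)} fails for an exhaustion $K_k=c_k+r_kK$
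with $|c_k|/r_k\to0$.
\end{theorem}

Clearly (b) implies (c). That (a) implies (b) follows by the classical argument of
\cite{fef-conv} and \cite{tev}, which we recall.

Let $g$ be a trigonometric polynomial and let $u\in\rn$. Choose $u'\in\zn$ such
that $u\cdot\xi<u\cdot\xi'$ implies $u'\cdot\xi<u'\cdot\xi'$ on the spectrum of
$g$. A sum of the series of $g$ over a half-space $u\cdot\xi\le\beta$, evaluated
at $x+tu'$, is then a one-sided partial sum of the periodic function
$t\mapsto g(x+tu')$. Applying the Carleson-Hunt theorem in $t$ and integrating in
$x$ gives
\begin{equation}\label{half}
\Big\|\sup_\beta\Big|\sum_{u\cdot\xi\le\beta}\wh g(\xi)e(\xi\cdot x)\Big|\,\Big\|_{L^2}
\le C\|g\|_{L^2}.
\end{equation}
If $K$ has facet normals $u_1,\dots,u_I$, then
$K_k=\bigcap_i\{u_i\cdot\xi\le\beta_i(k)\}$, where
$\beta_i(k)=\max_{K_k}u_i\cdot\xi$ is nondecreasing in $k$. Let $h_i(\xi)$ be the
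least $k$ with $u_i\cdot\xi\le\beta_i(k)$, or $\infty$ if there is none. Let
$\Lambda_i$ be the set of $\xi\in\zn$ for which $i$ is the first index maximizing
$h_i(\xi)$. A point of $\Lambda_i$ lies in $K_k$ exactly when
$u_i\cdot\xi\le\beta_i(k)$. We split a trigonometric polynomial $f$ according to
the partition $(\Lambda_i)$ and apply (\ref{half}) to each piece. This gives (b)
with $C_K=C\sqrt I$, and general $f$ follow by approximation.

\medskip

For the converse we need some notation. Given $d\ge1$, let $V$ be the set of binary
words $v=v_1\dots v_j$ of length $|v|=j\in\{0,\dots,d-1\}$, and let $M=2^d-1$. The
formula
$$
\iota(v)=\sum_{i=1}^{|v|}v_i\,2^{d-i}+2^{d-|v|-1}
$$
defines a bijection from $V$ onto $\{1,\dots,M\}$. Points of the torus $\tv$ are
written $\theta=(\theta_v)_{v\in V}$. Let $\mathcal M_j$ be the set of
$m\in{\mathbf Z}^V$ such that $\sum_w|m_w|\le4^d$ and $m_w=0$ whenever $|w|\ge j$.

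\begin{lemma}\label{tree}
There are absolute constants $C_0$ and $d_0$ with the following property. For
$d\ge d_0$ and $0<\de\le\frac12$ there are real trigonometric polynomials $b_v$ on
$\tv$, with spectrum in $\mathcal M_{|v|}$, such that
$$
F=\sum_{v\in V}b_v\,\big(e(\theta_v)+e(-\theta_v)\big)
$$
satisfies $|F|\le1$, while the function
$$
F^*=\max_{0\le k\le M}\Big|\sum_{\iota(v)\le k}b_v\,e(\theta_v)\Big|
$$
satisfies
\begin{equation}\label{small}
\big|\{F^*\le\de\sqrt d/20\}\big|\le4\de^2+C_0/d .
\end{equation}
\end{lemma}

Let $K_0\subset K_1\subset\dots\subset K_M$ be compact sets. For vectors
$\zeta_v\in\rn$, $v\in V$, write $m\zeta=\sum_wm_w\zeta_w$ and
$\zeta x=(\zeta_v\cdot x)_{v\in V}$. We say that $z\in\rn$ and the $\zeta_v$ are
{\em adapted} to this chain if, for all $v\in V$ and $m\in\mathcal M_{|v|}$,
\begin{equation}\label{adapted}
z+\zeta_v+m\zeta\in\inte K_{\iota(v)}\setminus K_{\iota(v)-1},
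\qquad z-\zeta_v+m\zeta\notin K_M .
\end{equation}
These are finitely many open conditions. If they hold for integer vectors, then for
any $\theta\in\tv$ the trigonometric polynomial
$g(x)=e(z\cdot x)F(\theta+\zeta x)$ has no spectrum in $K_0$. Moreover $S_{K_k}$
retains exactly the terms $b_v\,e(\theta_v)$ of $F$ with $\iota(v)\le k$. Hence
\begin{equation}\label{transfer}
|g|\le1,\qquad \max_{0\le k\le M}|S_{K_k}(g)(x)|=F^*(\theta+\zeta x).
\end{equation}

\begin{lemma}\label{geom}
Let $K$ be a convex body which is not a polytope. There is a point
$p\in\partial K$ such that, for every $d\ge1$ and $0<\ep\le1$, the chain
$$
K_k=p+t_k(K-p),\qquad t_k=1+\ep k/M,\qquad 0\le k\le M,
$$
admits adapted vectors.
\end{lemma}

We prove these lemmas in the next two sections and complete the proof of the
theorem in section \ref{s5}.

\section{The proof of Lemma \ref{tree}}\label{s3}

Let $h$ be the characteristic function of $\{t\in\mathbf T:\cos2\pi t>0\}$. Let
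$\rho_1$ be its Fej\'er mean of degree $d^4$, and let $\rho_0=1-\rho_1$. Then
$$
0\le\rho_1\le1,\qquad \int_{\mathbf T}|\rho_1-h|\,dt\le Cd^{-2}.
$$
Put $\chi_v=1$ for the empty word, and $\chi_{vi}=\chi_v\,\rho_i(\theta_v)$ for
$i=0,1$. The functions $\chi_v$ with $|v|=j$ are nonnegative and add up to $1$.

Let $a=\de/\sqrt d$. Starting from $F_0=0$, define
$$
b_v=\frac a2\,(1-F_j^2)\,\chi_v\quad\text{for }|v|=j,\qquad
F_{j+1}=F_j+\sum_{|v|=j}2b_v\cos2\pi\theta_v ,
$$
so that $F=F_d$. If $|F_j|\le1$, then
$|F_{j+1}|\le|F_j|+\frac12(1-F_j^2)\le1$. Thus all the $F_j$ are bounded by $1$.

The function $F_j$, and the $b_v$ with $|v|=j$, depend only on the $\theta_w$ with
$|w|<j$. Let $L_j$ be the largest $\ell^1$ norm of a frequency of $F_j$, with
$L_0=0$. The frequencies of these $b_v$ have $\ell^1$ norm at most $2L_j+d^5$, and
$L_{j+1}\le2L_j+d^5+1$. All these numbers are at most $2^d(d^5+1)$, which is at
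most $4^d$ for $d\ge d_0$. So $b_v$ has spectrum in $\mathcal M_{|v|}$.

It remains to prove (\ref{small}). To each $\theta$ we attach words
$v^0,\dots,v^d$, where $v^0$ is empty and $v^{j+1}$ is $v^j$ followed by the digit
$h(\theta_{v^j})$. The word $v^j$ is determined by the $\theta_w$ with $|w|<j$.
Therefore the variables $\tau_j=\theta_{v^j}$, $0\le j<d$, are independent and
uniformly distributed on $\mathbf T$. Consider the three conditions
\begin{equation}\label{good}
\max_j|F_j|\le\frac12,\qquad
\sum_{j<d}(\cos2\pi\tau_j)_+\ge\frac d4,\qquad
\sum_{j<d}|\rho_1(\tau_j)-h(\tau_j)|\le\frac1{32}.
\end{equation}
The $F_j$ form a martingale with increments at most $a$, so $\|F_d\|_2^2\le\de^2$.
By Kolmogorov's inequality the first condition fails on a set of measure at most
$4\de^2$. The second fails on a set of measure $O(1/d)$ by Chebyshev's inequality,
because each term has mean $1/\pi>1/4$. The third fails on a set of measure
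$O(1/d)$ by Markov's inequality.

Fix $\theta$ satisfying (\ref{good}), and let $k\in\{0,\dots,M\}$ be the integer
whose binary expansion is $v^d$. By the definition of $\iota$, we have
$\iota(v^j)\le k$ exactly when the $(j+1)$-st digit of $v^d$ is $1$, that is, when
$\cos2\pi\tau_j>0$. The third condition gives $\chi_{v^j}\ge1-\frac1{32}$, so the
other $\chi_v$ with $|v|=j$ add up to at most $\frac1{32}$. Since
$\frac34\le1-F_j^2\le1$, it follows that
$$
\operatorname{Re}\sum_{\substack{|v|=j\\ \iota(v)\le k}}b_v\,e(\theta_v)
\ge\frac a2\Big(\frac34(\cos2\pi\tau_j)_+-\frac1{32}-\frac1{32}\Big).
$$
Summing in $j$ we obtain
$$
F^*(\theta)\ge\frac a2\Big(\frac{3d}{16}-\frac d{16}\Big)=\frac{\de\sqrt d}{16},
$$
and (\ref{small}) follows.

\section{The proof of Lemma \ref{geom}}\label{s4}

Since $K$ is the convex hull of its extreme points, it has infinitely many of them.
Let $p\in\partial K$ be a point at which they accumulate. After a translation we may
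assume that $p=0$, so that $K_k=t_kK$. We take $z=0$.

Let $U=\bigcup_{t>0}t\inte K$. This is an open convex cone. A supporting hyperplane
at $0$ gives a linear form $\ell$ with $\ell\ge0$ on $K$ and $\ell>0$ on $U$. On
$U$ define
$$
H(\xi)=\inf\{t>0:\ \xi\in tK\}.
$$
This function is positive, homogeneous of degree one, finite and convex, hence
continuous. A point $\xi\in U$ lies in $tK$ exactly when $H(\xi)\le t$.

We claim that $U$ contains arbitrarily short vectors $y$ with $H(y)=1$. Let
$q\ne0$ be an extreme point. Then $2q\notin K$, for otherwise $q$ would be the
midpoint of two distinct points of $K$. Since $K$ is the closure of its interior,
there is $y'\in\inte K$ with $|y'|\le2|q|$ and $2y'\notin K$. Thus $H(y')>\frac12$,
and $y=y'/H(y')$ satisfies $H(y)=1$ and $|y|\le4|q|$. As $q$ can be taken
arbitrarily close to $0$, the claim follows.

We now select such vectors $y_{d-1},y_{d-2},\dots,y_0$, in this order, and put
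$$
\zeta_v=s_v\,y_{|v|},\qquad s_v=\tfrac12\big(t_{\iota(v)-1}+t_{\iota(v)}\big).
$$
Once $y_j$ has been selected, we have $H(\zeta_v)=s_v$ and $\ell(\zeta_v)>0$ for
$|v|=j$. By continuity there is $r_j>0$ such that, for these $v$ and all $w\in\rn$
with $|w|<r_j$,
$$
\zeta_v+w\in U,\qquad t_{\iota(v)-1}<H(\zeta_v+w)<t_{\iota(v)},\qquad
\ell(-\zeta_v+w)<0 .
$$
We require each later choice $y_i$, $i<j$, to satisfy $2\cdot4^d|y_i|<r_j$. Then
$|m\zeta|<r_j$ for all $m\in\mathcal M_j$, and (\ref{adapted}) holds.

\section{The proof of Theorem \ref{main}}\label{s5}

Suppose that $K$ is not a polytope. We may assume that $0\in\inte K$; the general
case is treated at the end of this section. We first prove the following statement.

\smallskip
{\em Given $A,R>0$ and $0<\ep\le1$, there are a finite increasing chain of copies
$c+rK\supset B(R)$ with $|c|\le\ep r\operatorname{diam}K$, and a trigonometric
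polynomial $g$ with no spectrum in $B(R)$, such that
\begin{equation}\label{block}
|g(x)|\le3,\qquad\max_{K'}|S_{K'}(g)(x)|\ge A\qquad\text{for every }x\in\tn ,
\end{equation}
where $K'$ runs over the chain.}
\smallskip

Choose $\eta>0$ with $\log(1/4\eta)\ge2A+3$. Choose $\de$ and then $d$ in Lemma
\ref{tree} so that the closed set $E=\{F^*\le A\}$ has measure less than $\eta$.
Lemma \ref{geom} gives vectors $z,\zeta_v$ adapted to the sets
$K_k=(1-t_k)p+t_kK$.

Let $p'$ be a point of $\partial K$ nearest to the origin, and let $u=p'/|p'|$. Then
\begin{equation}\label{flat}
B(|p'|)\subset K\subset\{\xi:\ u\cdot\xi\le|p'|\}.
\end{equation}
Since (\ref{adapted}) is an open condition, we may assume that the numbers
$\om_v=u\cdot\zeta_v$ are linearly independent over the rationals.

To deal with $E$ we follow \cite{KK}. There is a trigonometric polynomial $q>0$ on
$\tv$ with $q\ge1$ on $E$ and $\wh q(0)\le4\eta$. Put
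$$
Q(\theta)=1+\frac2{\wh q(0)}\sum_{m\cdot\om<0}\wh q(m)\,e(m\cdot\theta).
$$
Since $m\cdot\om\ne0$ for $m\ne0$, we have $\operatorname{Re}Q=q/\wh q(0)>0$. The
range of $Q$ and the point $1$ therefore lie in a closed disc contained in the open
right half-plane. Let $P$ be a polynomial within $\frac18$ of the principal
logarithm on this disc, and let $G=P(Q)-P(1)$. Then $G$ is a polynomial in $Q-1$
without constant term, so its spectrum is a finite subset of $\{m\cdot\om<0\}$.
Moreover,
\begin{equation}\label{kk}
|\operatorname{Im}G|\le\frac\pi2+\frac14<2\ \text{ on }\tv,\qquad
|G|\ge2A+2\ \text{ on }E .
\end{equation}

Perturb $z$ and the $\zeta_v$ to rational vectors, preserving (\ref{adapted}) and
the inequalities $u\cdot m\zeta<0$ for $m$ in the spectrum of $G$. Multiply these
vectors, and the sets $K_k$, by a large common denominator. Keeping the same
notation, we may now assume that the vectors are integral and that
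$K_0\supset B(R)$. Define
$$
g_1(x)=e(z\cdot x)F(\zeta x).
$$

For large $N$, let $z'\in\zn$ be within distance $\sqrt n$ of $Np'$, and put
$$
K^*=z'+N(K-p')=(z'-Np')+NK,\qquad g_2(x)=e(z'\cdot x)\operatorname{Im}G(\zeta x).
$$
If $N$ is large enough, then $K^*$ is a copy of the required kind, it contains
$K_M$ and the spectrum of $g_1$, and the spectrum of $g_2$ misses $K_M$. By
(\ref{flat}), for $m$ in the spectrum of $G$ we have $z'-m\zeta\notin K^*$ and, for
large $N$, $z'+m\zeta\in K^*$. Consequently
$$
S_{K^*}(g_2)(x)=\frac1{2i}\,e(z'\cdot x)\,G(\zeta x).
$$

Take $g=g_1+g_2$ and the chain $K_0\subset\dots\subset K_M\subset K^*$. Then
$|g|\le3$ and $g$ has no spectrum in $K_0$. If $\zeta x\notin E$, then
(\ref{transfer}) gives $\max_k|S_{K_k}(g)(x)|=F^*(\zeta x)>A$. If $\zeta x\in E$,
then (\ref{kk}) gives
$$
|S_{K^*}(g)(x)|\ge\tfrac12|G(\zeta x)|-|g_1(x)|\ge A .
$$
This proves (\ref{block}).

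We apply this statement for $i=1,2,\dots$ with $A=4^i$ and $\ep=1/i$. At the $i$-th
step we take $R\ge i$ so large that $B(R)$ contains all the earlier sets and the
spectra of all the earlier polynomials. Placed one after another, the chains form
an exhaustion with $|c_k|/r_k\to0$. If $g^{(i)}$ is the $i$-th polynomial, then
$f=\sum_i2^{-i}g^{(i)}$ is continuous, and for $K'$ in the $i$-th chain
\begin{equation}\label{glue}
S_{K'}(f)=\sum_{l<i}2^{-l}g^{(l)}+2^{-i}S_{K'}(g^{(i)}).
\end{equation}
At every point one of these sums has modulus at least $2^i-3$. Hence (c) fails.

Finally, all translates of $K$ have the same copies, so (c) fails wherever the
origin lies. The condition $|c_k|/r_k\to0$ in Theorem \ref{main} is understood with
$K$ placed so that $0\in\inte K$. This completes the proof.

\section{Applications}\label{s6}

We conclude with quantitative results for sets close to the ball. Write
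$\xi=(\xi_1,\xi')$ and let $e_1$ be the first coordinate vector. For $1\le t\le2$,
let $\Om_t$ denote either of the families
$$
\{\xi:\ |\xi-(1-t)e_1|\le t\},\qquad\{\xi:\ \xi_1^2+|\xi'|^2/t\le1\}.
$$
Both increase with $t$ and satisfy $\Om_1=B(1)$ and $\Om_t\subset B(2t-1)$. The
second consists of concentric coaxial ellipsoids. As before, $t_k=1+\ep k/M$.

\begin{lemma}\label{round}
There is a constant $C_1=C_1(n)$ with the following property. Let $d\ge1$,
$0<\ep\le\frac12$ and $N\ge(2^d/\ep)^{C_1d}$. Then every increasing chain
$K_k=N\Om_{t_k}+y_k$, $0\le k\le M$, with $|y_k|\le1$ admits adapted integer
vectors.
\end{lemma}

\begin{proof}
A point $e_1+(-\mu,\xi')$ with $\mu<0$ lies in no $\Om_t$. If $0<\mu<1$, it lies in
$\Om_t$ exactly when $H(\mu,\xi')\le t$, where for the two families
$$
H(\mu,\xi')=\frac{\mu^2+|\xi'|^2}{2\mu}\qquad\text{and}\qquad
H(\mu,\xi')=\frac{|\xi'|^2}{2\mu-\mu^2}
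$$
respectively. In both cases $(s,y)\mapsto H(\mu s,\sqrt\mu\,y)$ is Lipschitz on
$\frac12\le s\le\frac32$, $|y|\le3$, uniformly in $0<\mu\le\frac12$. So if
$|\xi'|\le2\sqrt\mu$ and $\kappa\le\frac12$, then changing $\mu$ by at most
$\kappa\mu$ and $\xi'$ by at most $\kappa\sqrt\mu$ changes $H$ by at most $C\kappa$.

Let $\sigma=c_n\ep\,8^{-d}$ with $c_n>0$ small, and let $\mu_j=\sigma^{2(d-j)}$.
With $s_v$ as in section \ref{s4}, choose $\xi_v'$ so that
$H(\mu_{|v|},\xi_v')=s_v$. Then $|\xi_v'|\le2\sqrt{\mu_{|v|}}$. Let $z$ and
$\zeta_v$ be lattice points nearest to $Ne_1$ and $N(-\mu_{|v|},\xi_v')$. For a
suitable $C_1$ we have $N\ge\sigma^{-2d-1}$, and so $1/N\le\sigma\mu_j$ for all $j$.

Fix $v$ with $|v|=j$, and fix $m\in\mathcal M_j$ and $k$. Since
$\mu_i\le\sigma^2\mu_j$ for $i<j$, the point
$$
N^{-1}(z\pm\zeta_v+m\zeta-y_k)
$$
differs from $e_1\pm(-\mu_j,\xi_v')$ by at most $\kappa\mu_j$ in the first
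coordinate and by at most $\kappa\sqrt{\mu_j}$ in the others, where
$\kappa=C_n4^d\sigma$. We choose $c_n$ so that $\kappa\le\frac12$ and
$C\kappa<\ep/2M$. With the plus sign, the value of $H$ then lies strictly between
$t_{\iota(v)-1}$ and $t_{\iota(v)}$. With the minus sign, the first coordinate
exceeds $1$. This gives (\ref{adapted}).
\end{proof}

Given a positive function $\gamma$, we call an exhaustion $(K_k)$
{\em $\gamma$-spherical} if there are radii $R_k\to\infty$ with
$$
B(R_k)\subset K_k\subset B\big(R_k+\gamma(R_k)\big).
$$

\begin{proposition}
In {\rm (i)} and {\rm (ii)} the exhaustion can be taken to consist of balls, and it
can also be taken to consist of concentric coaxial ellipsoids.

{\rm (i)} Suppose that $\gamma(R)/R^{1-s}\to\infty$ for every $s>0$. Then there are
a $\gamma$-spherical exhaustion and a continuous function $f$ such that
$\sup_k|S_{K_k}(f)|=\infty$ almost everywhere.

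{\rm (ii)} Let $\psi$ be positive with $\psi(R)=o((\log R)^{1/4})$, and let
$\gamma(R)=Re^{-c\sqrt{\log R}}$ with $c=c(n)>0$ small. Then there are a
$\gamma$-spherical exhaustion and a continuous function $f$ such that
$$
\limsup_{k\to\infty}\frac{|S_{K_k}(f)(x)|}{\psi(R_k)}=\infty
\qquad\text{for almost every }x.
$$

{\rm (iii)} Let $D$ be the unit ball centered at $-(1-\kappa)e_1$, with $\kappa>0$
small. There is a trigonometric polynomial $g$ with $|g|\le1$ such that
$$
\sup_{R>0}|S_{RD}(g)|\ge c(n)\Big(\log\frac1\kappa\Big)^{1/4}
$$
on a set of measure at least $\frac12$.
\end{proposition}

\begin{proof}
Consider a chain as in Lemma \ref{round}, with $d\ge d_0$. For each $x$, the map
$\theta\mapsto\theta+\zeta x$ preserves the measure of $\tv$. By (\ref{small}) and
Fubini's theorem, we can choose $\theta$ in (\ref{transfer}) so that $|g|\le1$, $g$
has no spectrum in $K_0$, and
\begin{equation}\label{quant}
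\big|\big\{x:\ \max_k|S_{K_k}(g)(x)|\le\de\sqrt d/20\big\}\big|\le4\de^2+C_0/d .
\end{equation}

For (i) and (ii) we use this for $i=1,2,\dots$ with $y_k=0$, $\de_i=2^{-i}$, and
parameters $d_i\ge\max(d_0,2^i)$, $\ep_i$, $N_i$. We always take $N_i$ so large that
$B(N_i)$ contains all the earlier sets and spectra, and we put $R_k=N_i$ on the
$i$-th chain. The sets of this chain lie in $B(N_i+2\ep_iN_i)$. Let $g^{(i)}$ be the
resulting polynomials and $f=\sum_i2^{-i}g^{(i)}$. The bounds in (\ref{quant}) are
summable in $i$. By (\ref{glue}) and the Borel-Cantelli lemma, for almost every $x$
and all large $i$ there is a set $K'$ in the $i$-th chain with
\begin{equation}\label{last}
|S_{K'}(f)(x)|\ge4^{-i}\sqrt{d_i}/20-1 .
\end{equation}

In case (i), take $d_i$ so large that the right side of (\ref{last}) is at least
$i$, and put $\ep_i=\frac12\min(1,\gamma(N_i)/N_i)$. By the assumption on $\gamma$,
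the condition $N_i\ge(2^{d_i}/\ep_i)^{C_1d_i}$ holds once $N_i$ is large.

In case (ii), put $\ep_i=2^{-d_i}$ and $N_i=4^{C_1d_i^2}$. Then
$2\ep_iN_i\le\gamma(N_i)$ if $c$ is small. Moreover $\psi(N_i)=o(\sqrt{d_i})$ as
$d_i\to\infty$, so for large $d_i$ the right side of (\ref{last}) is at least
$i\,\psi(N_i)$.

For (iii), let $N=\lfloor1/(2\kappa)\rfloor$, $\ep=\frac12$ and $\de=\frac14$. Let
$d$ be the largest integer permitted by Lemma \ref{round}, so that
$d\ge c\sqrt{\log(1/\kappa)}$. For the family of balls we have
$$
Ne_1+Nt_kD=N\Om_{t_k}+Nt_k\kappa\,e_1,\qquad Nt_k\kappa\le1 .
$$
Thus (\ref{quant}) applies to this chain, and its right side is at most $\frac12$
for small $\kappa$. Multiplying the resulting polynomial by $e(-Nx_1)$ gives the
required $g$.
\end{proof}

By part (iii), even if Lusin's problem has a positive answer, the maximal
inequality for the dilates of a ball cannot hold uniformly over the choice of an
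interior center of dilation.

\end{document}
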